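\documentclass[10pt]{amsart}
\usepackage{amscd,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}
\newcommand{\bhocolim}{\operatornamewithlimits{hocolim^{\ast}}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Homotopy invariance of symmetric Thom spectra via simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schlichtkrull's theorem that the symmetric Thom spectrum functor takes $\I$-equivalences of $T$-good $\I$-spaces over $BF$ to stable equivalences.
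\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to simplify the proof of the homotopy invariance theorem for symmetric Thom spectra, the central result of Schlichtkrull's paper \cite{Sch}. Write $\I$ for the category of injections between the sets $\mathbf n=\{1,\dots,n\}$, $n\geq 0$. A functor from $\I$ to spaces is called an \emph{$\I$-space}. If $F(n)$ denotes the monoid of based self-equivalences of $S^n$, then the classifying spaces $BF(n)$ form an $\I$-space $BF$. A map of $\I$-spaces $f\co X\to BF$ has a Thom space $T(f_n)$ at each level, and these assemble into a symmetric spectrum $T(f)$.

\subsection{Homotopy invariance}
A map of $\I$-spaces $X\to Y$ is an \emph{$\I$-equivalence} if the map of homotopy colimits $X_{h\I}\to Y_{h\I}$ is a weak equivalence. Let $\Gamma$ be the functor that replaces each $f_n$ by its mapping path fibration. The pair $(X,f)$ is called \emph{$T$-good} when $T(f)\to T(\Gamma(f))$ is a stable equivalence.

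\begin{theorem}[{\cite[Theorem 1.4]{Sch}}]\label{main}
Let $(X,f)$ and $(Y,g)$ be $T$-good. Then every $\I$-equivalence $X\to Y$ over $BF$ induces a stable equivalence of symmetric spectra $T(f)\to T(g)$.
\end{theorem}

There is no convergence or cofibrancy hypothesis, and the map $T(f)\to T(g)$ need not be a $\pi_*$-isomorphism. The proof in \cite{Sch} deals with this by comparing $X$ to a convergent $\I$-space, obtained from $X_{h\I}$ by a lifting functor $R$. For free $\I$-spaces the comparison uses B\"okstedt's approximation lemma, connectivity estimates from the Freudenthal and Blakers--Massey theorems, and Shipley's detection functor \cite{Sh}. The general case is a cell induction, for which one must know how $T$, $\Gamma$ and $R$ interact with colimits and cofibrations.

Homotopy invariant Thom spectrum functors have since been constructed in related settings \cite{SS2}, \cite{BSS}, \cite{HSS}. These treatments build on the $\I$-model structure of \cite{SS1} or its analogues, and the comparison with the present functor in \cite{HSS} takes Theorem \ref{main} as an input. One could also approach the theorem by testing $T\Gamma$ on the generating acyclic cofibrations of the $\I$-model structure. That requires constructing the model structure first, and it retains the cell induction together with its point-set prerequisites.

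The proof below uses no lifting functor, detection functor, connectivity estimate or cell induction, and no model structure on $\I$-spaces. From \cite{Sch} we take only the definitions.

\subsection{Thom spectra as homotopy colimits}
The singular simplices $\Delta^k\to X(n)$, for all $k$ and $n$, are the objects of a category $\C(X)$. Such a simplex $c$ amounts to a map to $X$ from the $\I$-space $\Delta_c=\I(\mathbf n,-)\times\Delta^k$. Omitting the maps to $BF$ from the notation, we have the following description of $T\Gamma(X)$.

\begin{theorem}\label{decomposition}
Let $X$ be any $\I$-space over $BF$.
\begin{enumerate}
\item[(i)] The spaces $B\C(X)$ and $X_{h\I}$ are related by a chain of weak equivalences, natural in $X$.
\item[(ii)] The canonical map $\bhocolim_{c\in\C(X)}T\Gamma(\Delta_c)\to T\Gamma(X)$ from the based homotopy colimit is a level equivalence.
\item[(iii)] Every morphism $c'\to c$ in $\C(X)$ induces a stable equivalence $T\Gamma(\Delta_{c'})\to T\Gamma(\Delta_c)$.
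\end{enumerate}
\end{theorem}

Theorem \ref{main} follows because the homotopy colimit of a diagram of equivalences is unchanged by restriction along a functor that is a weak equivalence on classifying spaces.

The ingredients have known sources. The view of a Thom spectrum as the homotopy colimit of a local system of sphere spectra is that of Ando, Blumberg, Gepner, Hopkins and Rezk \cite{ABGHR}. The resolution by simplices is Dugger's canonical homotopy colimit \cite[Proposition 2.9]{Du}. The restriction principle goes back to Quillen \cite{Q} and is proved for general model categories by Cisinski \cite[Section 1]{Ci}. The treatment of Thom spaces by means of $\Gamma$ is due to Lewis \cite[Chapter IX]{LMS}, and it is observed in \cite[Section 5]{Sch} that free $\I$-spaces have free Thom spectra. Our contribution is to combine these into a direct proof of Theorem \ref{main}. We prove each of them in the form needed.

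\subsection{Organization of the paper}
Section \ref{prelim} contains the definitions and one lemma on Thom spaces. We prove Theorem \ref{decomposition} in Section \ref{simplices} and deduce Theorem \ref{main} in Section \ref{invariance}. The standard facts (H1)--(H4) about homotopy colimits are stated in Appendix \ref{appendix}.

\subsection{Notation and conventions}
Spaces are compactly generated and weak Hausdorff. Fibrations and cofibrations of spaces are meant in the sense of Hurewicz. The \emph{gluing lemma} is the following statement: if $A\subseteq K$ and $A'\subseteq K'$ are cofibrations, then a map $(K,A)\to(K',A')$ that is a weak equivalence on both terms induces a weak equivalence $K/A\to K'/A'$. We write $\hocolim$ for unbased and $\bhocolim$ for based homotopy colimits. For $\I$-spaces and symmetric spectra these are formed level-wise. Given $\alpha\co\mathbf n\to\mathbf m$ in $\I$, the sphere $S^{m-\alpha}$ has one coordinate for each element of $\mathbf m$ outside the image of $\alpha$.

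\section{Preliminaries on Thom spaces and symmetric spectra}\label{prelim}

\subsection{Thom spaces}
Consider the projection of bar constructions
\[
p\co V(n)=B(*,F(n),S^n)\to B(*,F(n),*)=BF(n).
\]
Its fibres are homeomorphic to $S^n$, and the base point of $S^n$ gives a section. It is classical that $p$ is a quasifibration and that the section is a cofibration; see \cite[Theorem 7.6]{Ma2}, \cite{Le} and \cite[Chapter IX]{LMS}. The Thom space of a map $u\co K\to BF(n)$ is $T(K)=u^*V(n)/K$.

The space $\Gamma(K)$ consists of the pairs $(x,\omega)$ in $K\times BF(n)^I$ with $\omega(0)=u(x)$, and $\Gamma(u)$ is the fibration $(x,\omega)\mapsto\omega(1)$. Constant paths give a map $K\to\Gamma(K)$ over $BF(n)$. Put
\[
P=BF(n)^I,\qquad W=\{(\omega,v)\in BF(n)^I\times V(n): \omega(1)=p(v)\}.
\]
Evaluation of $\omega$ at $0$ makes both of these fibrations over $BF(n)$, and the section embeds $P$ in $W$. Since $\Gamma(K)=u^*P$ and $\Gamma(u)^*V(n)=u^*W$, we have
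\[
T\Gamma(K)=u^*W/u^*P.
\]

\begin{lemma}\label{spaces}
The functor $T\Gamma$ on spaces over $BF(n)$ has the following properties.
\begin{enumerate}
\item[(a)] Its values are well-based and it preserves weak equivalences.
\item[(b)] If $K$ is discrete, then $T(K)\to T\Gamma(K)$ is a weak equivalence.
\item[(c)] For a diagram $c\mapsto K_c$ of spaces over $BF(n)$ there is a natural homeomorphism
$\bhocolim_c T\Gamma(K_c)\cong T\Gamma(\hocolim_c K_c)$,
compatible with the canonical maps of both sides to $T\Gamma(\operatorname{colim}_cK_c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The projection $u^*W\to V(n)$ is a pullback of $\Gamma(u)$, hence a fibration, and $u^*P$ is the preimage of the section. The preimage of a closed cofibration under a fibration is a cofibration \cite[Theorem 12]{St}. Thus $u^*P\subseteq u^*W$ is a cofibration and the quotient is well-based. Pullback along the fibrations $P\to BF(n)$ and $W\to BF(n)$ preserves weak equivalences, so $T\Gamma$ does too, by the gluing lemma.

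(b) Let $x\in K$. Over $x$, the map $u^*V(n)\to u^*W$ is the inclusion of the fibre of $p$ at $u(x)$ in the homotopy fibre, and $K\to u^*P$ is the inclusion of a point in a contractible path space. Both are weak equivalences, and the gluing lemma applies.

(c) Geometric realization commutes with pullbacks \cite[Corollary 11.6]{Ma1}, so
\[
(\hocolim_cK_c)\times_{BF(n)}W\cong\hocolim_c\,(K_c\times_{BF(n)}W),
\]
and likewise for $P$. Realization also commutes with quotients, and in each simplicial degree the quotient of the two disjoint unions is the corresponding wedge of the spaces $T\Gamma(K_c)$. On both sides the canonical map forgets the simplicial coordinates, which gives the compatibility.
\end{proof}

\subsection{Symmetric Thom spectra}\label{spectra}
A symmetric spectrum $E$ has a structure map $\alpha_*\co S^{m-\alpha}\wedge E(n)\to E(m)$ for each $\alpha\co\mathbf n\to\mathbf m$ in $\I$. It is an \emph{$\Omega$-spectrum} if the adjoints $E(n)\to\Omega^{m-\alpha}E(m)$ are weak equivalences. Let $[-,-]$ denote morphisms in the homotopy category formed by inverting the level equivalences. By definition, $A'\to A$ is a \emph{stable equivalence} if $[A,E]\to[A',E]$ is bijective for every $\Omega$-spectrum $E$. We use two basic facts from \cite[Sections 6, 8 and 9]{MMSS}.
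\begin{enumerate}
\item[(S1)] Evaluation at level $n$ has a left adjoint $F^S_n$, given by
\[
F_n^S(L)(m)=\bigvee_{\alpha\co\mathbf n\to\mathbf m}S^{m-\alpha}\wedge L.
\]
For a based CW complex $L$, the adjunction identifies $[F_n^S(L),E]$ with the set $[L,E(n)]$ of based homotopy classes.
\item[(S2)] The stable equivalences are the weak equivalences of a topological model structure with functorial factorizations, whose fibrant objects are the $\Omega$-spectra. Acyclic fibrations, and stable equivalences between $\Omega$-spectra, are level equivalences. Each level of a cofibrant object is a retract of a based cell complex.
\end{enumerate}

A morphism $\alpha\co\mathbf n\to\mathbf m$ identifies $S^{m-\alpha}\wedge S^n$ with $S^m$. Smashing with the identity of $S^{m-\alpha}$ therefore gives a homomorphism $F(n)\to F(m)$, and this defines the $\I$-space $BF$. The same identification gives a map from the fibre-wise smash product of $S^{m-\alpha}$ and $V(n)$ to $V(m)$, which covers $BF(n)\to BF(m)$ and is a homeomorphism on fibres. For $f\co X\to BF$, these maps induce the structure maps of the symmetric spectrum $T(X)$ with $n$th space $T(X(n))$. Thus, if $S_x$ denotes the sphere $p^{-1}(f_n(x))$ over a point $x\in X(n)$, the structure map for $\alpha$ restricts to a homeomorphism
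\begin{equation}\label{fibres}
S^{m-\alpha}\wedge S_x\xrightarrow{\ \cong\ }S_{\alpha_*x}.
\end{equation}
The functor $\Gamma$ is applied to $\I$-spaces over $BF$ one level at a time.

\section{Resolving $\I$-spaces by simplices}\label{simplices}

\begin{definition}
For an $\I$-space $X$, the category $\C(X)$ has as objects the pairs $c=(\mathbf n,x)$ with $x\co\Delta^k\to X(n)$ a singular simplex. A morphism $(\mathbf n',x')\to(\mathbf n,x)$ is a pair consisting of an injection $\beta\co\mathbf n\to\mathbf n'$ and an order preserving map $\theta\co[k']\to[k]$ such that $x'=\beta_*\circ x\circ\theta_*$.
\end{definition}

The $\I$-spaces $\Delta_c=\I(\mathbf n,-)\times\Delta^k$ form a $\C(X)$-diagram, in which $(\beta,\theta)$ acts by $(\alpha,t)\mapsto(\alpha\beta,\theta_*t)$. The maps $\Delta_c\to X$ given by $(\alpha,t)\mapsto\alpha_*x(t)$ make this a diagram over $X$.

\begin{lemma}\label{resolution}
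The canonical map $\hocolim_{c\in\C(X)}\Delta_c\to X$ is a level equivalence.
\end{lemma}

\begin{proof}
Fix a level $m$. Since $\Delta^k$ is the realization of the standard simplicial $k$-simplex, the domain is the realization of a bisimplicial set $A$. An element of $A_{r,q}$ is a string $c_0\leftarrow\dots\leftarrow c_r=(\mathbf n,x)$ together with a pair $\alpha\co\mathbf n\to\mathbf m$, $\theta\co[q]\to[k]$. Such a pair is the same thing as a $q$-simplex $y$ of $X(m)$, namely $y=\alpha_*\circ x\circ\theta_*$, together with a morphism $(\mathbf m,y)\to c_r$. Hence
\[
|A_{\bullet,q}|=\coprod_{y\in\Sing_qX(m)}B\big((\mathbf m,y)\downarrow\C(X)\big).
\]
Each category on the right has an initial object, so the projection from $A_{\bullet,q}$ to the discrete set $\Sing_qX(m)$ is a weak equivalence for every $q$. A map of bisimplicial sets with this property realizes to a weak equivalence \cite[Section IV.1]{GJ}. The map in the lemma is the composite of the weak equivalences $|A|\to|\Sing X(m)|\to X(m)$.
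\end{proof}

\begin{proof}[Proof of Theorem \ref{decomposition}]
(i) Interchanging homotopy colimits gives a natural chain
\[
B\C(X)\longleftarrow\hocolim_{c\in\C(X)}\,(\Delta_c)_{h\I}\cong
\Big(\hocolim_{c\in\C(X)}\Delta_c\Big)_{h\I}\longrightarrow X_{h\I}.
\]
Both arrows are weak equivalences by (H1). For the left one, note that $(\Delta_c)_{h\I}=B(\mathbf n\downarrow\I)\times\Delta^k$ is contractible. For the right one, use Lemma \ref{resolution}.

(ii) By Lemma \ref{spaces}(c), the map at level $m$ is obtained by applying $T\Gamma$ to $\hocolim_c\Delta_c(m)\to X(m)$. It is a weak equivalence by Lemmas \ref{resolution} and \ref{spaces}(a).

(iii) Let $(\beta,\theta)\co c'\to c$ be a morphism. Choose $t'\in\Delta^{k'}$, put $t=\theta_*t'$, and consider the level-wise discrete $\I$-spaces
\[
Z'=\I(\mathbf n',-)\times\{t'\}\subseteq\Delta_{c'},\qquad
Z=\I(\mathbf n,-)\times\{t\}\subseteq\Delta_c.
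\]
The inclusions are level equivalences, so by Lemma \ref{spaces}(a) and (b) the horizontal maps in the commutative diagram
\[
\begin{CD}
T(Z')@>>>T\Gamma(Z')@>>>T\Gamma(\Delta_{c'})\\
@VVV @VVV @VVV\\
T(Z)@>>>T\Gamma(Z)@>>>T\Gamma(\Delta_c)
\end{CD}
\]
are level equivalences. It remains to treat $T(Z')\to T(Z)$.

Let $z=(\mathrm{id},t)\in Z(n)$ and $z'=(\mathrm{id},t')\in Z'(n')$. The $m$th space of $T(Z)$ is the wedge of the spheres $S_{\alpha_*z}$ over all $\alpha\co\mathbf n\to\mathbf m$, so \eqref{fibres} shows that $T(Z)\cong F_n^S(S_z)$. In the same way $T(Z')\cong F_{n'}^S(S_{z'})$. The map $Z'\to Z$ sends $z'$ to $\beta_*z$ and identifies $S_{z'}$ with $S_{\beta_*z}\cong S^{n'-\beta}\wedge S_z$. By (S1), the map $[T(Z),E]\to[T(Z'),E]$ is therefore the map
\[
[S_z,E(n)]\longrightarrow[S^{n'-\beta}\wedge S_z,E(n')]=[S_z,\Omega^{n'-\beta}E(n')]
\]
induced by the adjoint structure map of $E$ for $\beta$. This is bijective when $E$ is an $\Omega$-spectrum, as required.
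\end{proof}

\section{Proof of the homotopy invariance theorem}\label{invariance}

\begin{proposition}\label{restriction}
Let $\phi\co\C\to\D$ be a functor of small categories such that $B\phi$ is a weak equivalence. Let $E$ be a $\D$-diagram of level-wise well-based symmetric spectra that takes every morphism to a stable equivalence. Then
\[
\bhocolim_{\C}E\phi\to\bhocolim_{\D}E
\]
is a stable equivalence.
\end{proposition}

\begin{proof}
Functorial factorization gives maps of diagrams $E\leftarrow E'\to E''$, in which $E'$ consists of cofibrant spectra and $E''$ of cofibrant $\Omega$-spectra. The first map is an object-wise level equivalence and the second is an object-wise stable equivalence. By (H2) and (H3), both induce stable equivalences on homotopy colimits over $\C$ and over $\D$. We may thus assume that $E$ consists of cofibrant $\Omega$-spectra.

Fix a level $m$ and let $K$ be the $\D$-diagram of $m$th spaces. By (S2) and Whitehead's theorem, its values are well-based and all its maps are homotopy equivalences. By (H4), the vertical maps in
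\[
\begin{CD}
\hocolim_{\C}K\phi@>>>\hocolim_{\D}K\\
@VVV @VVV\\
B\C@>B\phi>>B\D
\end{CD}
\]
are quasifibrations. The upper map identifies the fibre over a vertex $c$ with the fibre over $\phi(c)$, so the square is homotopy cartesian. Since $B\phi$ is a weak equivalence, so is the upper map. Collapsing the base point sections $B\C$ and $B\D$ gives a weak equivalence of based homotopy colimits, by (H2) and the gluing lemma. This holds for every $m$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An $\I$-equivalence $X\to Y$ over $BF$ induces a functor $\phi\co\C(X)\to\C(Y)$, and $B\phi$ is a weak equivalence by Theorem \ref{decomposition}(i). We have $\Delta_c=\Delta_{\phi(c)}$ as $\I$-spaces over $BF$, and there is a commutative square
\[
\begin{CD}
\displaystyle\bhocolim_{c\in\C(X)}T\Gamma(\Delta_{\phi(c)})@>>>T\Gamma(X)\\
@VVV @VVV\\
\displaystyle\bhocolim_{d\in\C(Y)}T\Gamma(\Delta_d)@>>>T\Gamma(Y).
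\end{CD}
\]
The horizontal maps are level equivalences by Theorem \ref{decomposition}(ii). The diagram $d\mapsto T\Gamma(\Delta_d)$ satisfies the hypotheses of Proposition \ref{restriction}, by Lemma \ref{spaces}(a) and Theorem \ref{decomposition}(iii). Hence the left vertical map is a stable equivalence, and so is $T\Gamma(X)\to T\Gamma(Y)$. Finally, $T$-goodness says that the natural maps $T(X)\to T\Gamma(X)$ and $T(Y)\to T\Gamma(Y)$ are stable equivalences. It follows that $T(X)\to T(Y)$ is a stable equivalence.
\end{proof}

\begin{remark}
The facts (S1) and (S2) are established in \cite{MMSS} for ordinary spectra as well. Replacing $\I$ throughout by the ordered set $\mathcal N$ of non-negative integers, the same argument proves the invariance theorem for $\mathcal N$-spaces over $BF$, which is treated separately in \cite[Section 5.1]{Sch}.
\end{remark}

\appendix

\section{Homotopy colimits}\label{appendix}
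For a diagram of spaces $K$ on a small category $\C$, the space $\hocolim_{\C}K=K_{h\C}$ is the realization of
\[
[r]\mapsto\coprod_{c_0\leftarrow\dots\leftarrow c_r}K(c_r).
\]
It maps canonically to $B\C$ and to the colimit of $K$. For a based diagram, $\bhocolim_{\C}K$ is defined with wedges in place of disjoint unions. Equivalently, it is the quotient of $\hocolim_{\C}K$ by the base point section $B\C$. We have used the following standard results.

\begin{enumerate}
\item[(H1)] An object-wise weak equivalence between arbitrary diagrams of spaces induces a weak equivalence of unbased homotopy colimits \cite[Appendix A]{DI}.

\item[(H2)] For a diagram $K$ of well-based spaces, $B\C\to\hocolim_{\C}K$ is a cofibration. Indeed, the target is built from $B\C$ by attaching $K(c_r)\times\Delta^r$ along $K(c_r)\times\partial\Delta^r\cup\{*\}\times\Delta^r$ for each non-degenerate $r$-simplex of the nerve. By (H1) and the gluing lemma, $\bhocolim$ therefore preserves object-wise weak equivalences between such diagrams.

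\item[(H3)] In a simplicial model category, an object-wise weak equivalence between diagrams of cofibrant objects induces a weak equivalence of homotopy colimits \cite[Theorem 18.5.3]{Hi}. The model structure in (S2) is simplicial, the tensor of $E$ with a simplicial set $L$ being $E\wedge|L|_+$. Its homotopy colimit is thus the level-wise $\bhocolim$.

\item[(H4)] If a diagram of spaces $K$ takes every morphism to a homotopy equivalence, then $\hocolim_{\C}K\to B\C$ is a quasifibration, with fibre $K(c)$ over the vertex $c$. This is the lemma used to prove Theorem B in \cite[Section 1]{Q}.
\end{enumerate}

\end{document}
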